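\documentclass{article}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[leqno]{amsmath}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[theo]{Question}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\epsilon}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Gr}{\mathrm{Gr}}
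\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\FPdim}{\mathrm{FPdim}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\uEnd}{\underline{\mathrm{End}}}

\begin{document}
\title{On the minimal extension of braided finite tensor categories with anisotropic M\"{u}ger center}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a braided finite tensor category in characteristic zero has a minimal non-degenerate extension whenever its M\"{u}ger center contains no non-trivial Tannakian subcategory. Neither the category nor its M\"{u}ger center is assumed to be semisimple. Consequently, every braided finite tensor category is an equivariantization, by a finite group, of one that has a minimal extension. We also show that the existence theorem fails in every odd characteristic.
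\end{abstract}

\section{Introduction}
The base field $\K$ is algebraically closed. It has characteristic zero everywhere except in Proposition \ref{charp}.

Let $\C$ be a braided finite tensor category \cite{EGNO}, not necessarily semisimple, with braiding $c$. The centralizer $\D'_\C$ of a tensor subcategory $\D$ consists of the objects whose double braiding with all of $\D$ is trivial, and $\C':=\C'_\C$ is the M\"{u}ger center. One calls $\C$ non-degenerate when $\C'=\Vect$, and slightly degenerate when $\C'=\sVec$. A braided category is anisotropic if $\Vect$ is its only Tannakian subcategory.

A minimal extension of $\C$ is a non-degenerate braided finite tensor category $\A\supseteq\C$ with $\C'_\A=\C'$. The existence problem goes back to M\"{u}ger \cite[Conjecture 5.2]{Mu}. Drinfeld found counterexamples with Tannakian M\"{u}ger center. More precisely, all braided fusion categories with M\"{u}ger center $\Rep(G)$ have minimal extensions if and only if $H^4(G,\K^*)=0$ \cite[Corollary 1.4]{JOY}. This leaves the following question.

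\begin{ques}\label{question}
Does every braided finite tensor category with anisotropic M\"{u}ger center admit a minimal extension?
\end{ques}

For fusion categories only the slightly degenerate case arises. Ostrik and Yu settled it for weakly group-theoretical categories \cite[Theorem 1.2]{OY}, and Johnson-Freyd and Reutter settled it in general \cite{JR}. D\'{e}coppet and Stroi\'{n}ski \cite{DS} ask whether the result extends to slightly degenerate finite tensor categories.

Without semisimplicity, the slightly degenerate case is only the first of infinitely many. By Deligne's theorem, the anisotropic symmetric finite tensor categories are $\Vect$ and the categories $\E_V$ of supermodules over an exterior algebra $\Lambda(V)$. Thus $\E_0=\sVec$, and $\dim V=1$ gives the modules over Sweedler's Hopf algebra. For $V\neq0$ the counterpart of $H^4(G,\K^*)$ is the non-zero vector space $\Ext^4_{\E_V}(\one,\one)=S^4V^*$, so the Tannakian case leads one to expect counterexamples. Our main result says that there are none.

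\begin{theo}[Theorem \ref{main}]\label{intro1}
Every braided finite tensor category with anisotropic M\"{u}ger center admits a minimal extension.
\end{theo}

The main step removes the non-semisimple part of the M\"{u}ger center without adding simple objects.

\begin{theo}[Theorem \ref{reduction}]\label{intro2}
If $\C'=\E_V$, then $\C$ is contained in a slightly degenerate braided finite tensor category $\M$ such that $\C'_\M=\C'$ and every simple object of $\M$ lies in $\C$.
\end{theo}

Both theorems are false in every odd characteristic, already for $\dim V=1$ (Proposition \ref{charp}). To prove Theorem \ref{intro2}, we reduce the problem to the vanishing of a cubic form on $V$. The product of this form with a Gauss sum is expressed through Chern characters of projective objects. The Gauss sum is non-zero, while finiteness forces the Chern character terms to vanish in characteristic zero.

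The use of braided module categories and of the algebras representing them follows \cite{BBJ,DN,JR}. In the slightly degenerate case, the reduction of the problem to a single sign is modelled on \cite{JR}. We determine this sign by the same Gauss sum, in place of the Klein bottle invariant used there.

Section \ref{section2} collects the background. Section \ref{section3} treats Gauss sums and slightly degenerate categories. Section \ref{section4} proves Theorems \ref{intro1} and \ref{intro2} and gives the example in positive characteristic.

\section{Preliminaries}\label{section2}
Our general reference is \cite{EGNO}. Tensor subcategories are full and closed under subquotients. We write $\Pi$ for the odd line in $\sVec$ and $[\,,\,]$ for the supercommutator.

\subsection{Finite tensor categories}
We write $\Irr(\C)$ for the set of classes of simple objects, $P_X$ for the projective cover of $X$, and $\Gr(\C)$ for the Grothendieck ring. Projective objects are injective. A surjective tensor functor preserves projective objects, and every projective object of its target is a summand of the image of one. A fully faithful tensor functor between categories of equal Frobenius-Perron dimension is an equivalence \cite[Chapter 6]{EGNO}. The category $\C_B$ of right modules over a simple algebra $B\in\C$ is an indecomposable exact module category \cite[Theorem 7.1]{CSZ}.

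The category $\C$ is unimodular if the socle of $P_\one$ is $\one$. In that case $P_\one$ is the only indecomposable projective object with a non-zero morphism to or from $\one$. Hence there is a non-zero pairing
\begin{align}\label{pairing}
\langle\,,\,\rangle:\Hom(Y,\one)\ot\Hom(\one,Y)\to\K,
\end{align}
natural in the projective object $Y$, and it is unique up to a scalar.

Suppose that $\C$ is also pivotal. A right modified trace is a cyclic family of functionals $\mt:\End(P)\to\K$, for $P$ projective, that is invariant under right partial traces. A non-zero one exists, it is unique up to a scalar, and it pairs $\Hom(X,P)$ perfectly with $\Hom(P,X)$ for every $X$ \cite[Section 5]{GKP}. We may then take $\langle a,b\rangle=\mt(ba)$.

\subsection{Braided finite tensor categories}\label{braided}
For a tensor subcategory $\D$ of a non-degenerate category $\A$, Shimizu \cite[Section 4]{Sh} proved, in any characteristic, that
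\begin{align}\label{double}
(\D'_\A)'_\A=\D,\qquad \FPdim(\D)\FPdim(\D'_\A)=\FPdim(\A).
\end{align}
The Drinfeld center $\Y(\C)$ is non-degenerate and unimodular. If $\C$ is braided, an object $X$ has two lifts $X_+,X_-\in\Y(\C)$, with half-braidings $c_{X,-}$ and $c_{-,X}^{-1}$.

Put $\E=\C'$, and let $\Y_0$ be the centralizer of $\E$ in $\Y(\C)$. For objects of $\C$ or of $\Y(\C)$, define $\uHom(X,Y)\in\E$ by
\begin{align*}
\Hom_\E(U,\uHom(X,Y))=\Hom(U\ot X,Y),\qquad U\in\E.
\end{align*}

\begin{lemm}\label{center}
The M\"{u}ger center of $\Y_0$ is $\E$. The projective objects of $\Y_0$ are the summands of the objects $P_+\ot Q_-$ with $P,Q$ projective in $\C$. Moreover,
\begin{align}\label{kunneth}
\uHom(X_+\ot Y_-,X'_+\ot Y'_-)=\uHom(X,X')\ot\uHom(Y,Y').
\end{align}
\end{lemm}
\begin{proof}
The subcategories $\C_+$ and $\C_-$ are the centralizers of each other, and they intersect in $\E$. By \eqref{double} they generate $\Y_0$, whose M\"{u}ger center is $\E$. Thus $\C\boxtimes\C^{\mathrm{rev}}\to\Y_0$ is surjective, which gives the second claim. A morphism $X_+\to Y_-$ is a morphism in $\C$ whose image lies in $\E$. Hence $\uHom(X_+,Y_-)=\uHom(X,\one)\ot\uHom(\one,Y)$, and \eqref{kunneth} follows by duality.
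\end{proof}

Every symmetric finite tensor category has the form $\Rep(G\ltimes V,z)$. Here $G$ is a finite group, $V$ is a purely odd representation, and $z\in G$ is a central element of order at most two acting by parity; see \cite{De} and \cite[Section 9.11]{EGNO}. The largest Tannakian subcategory is $\Rep(G/\langle z\rangle)$. So the anisotropic ones are $\Vect$ and the $\E_V$.

Suppose that $\C'=\E_V$. Then $\uHom(X,Y)$ is a super vector space with odd operators $d_x$, linear in $x\in V$ and of square zero. They are derivations for composition and tensor product. We call the elements of $\uHom(X,Y)$ enriched morphisms. Ordinary morphisms are the even ones killed by all $d_x$.

The modules in $\C$ over the regular algebra $\Lambda(V)^*\in\E_V$ form a braided finite tensor category $\D$, the de-equivariantization of $\C$; see \cite[Corollary 12.4]{EO} and \cite{SY}. It is slightly degenerate, because a module centralizing all free modules lies in $\E_V$. The free module functor $\C\to\D$ is surjective, and
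\begin{align*}
\uHom(X,Y)=\Hom_\D(X,Y)\oplus\Hom_\D(\Pi\ot X,Y).
\end{align*}

\subsection{Braided module categories}\label{modules}
A braided $\C$-module category is a finite left module category $\N$ with natural automorphisms $\sigma_{X,n}$ of $X\ot n$ that obey the identities of a double braiding. One of them is
\begin{align}\label{sigma}
\sigma_{Y,X\ot n}=(c_{X,Y}\ot\id)(\id\ot\sigma_{Y,n})(c_{Y,X}\ot\id).
\end{align}
With right exact functors and the product $\boxtimes_\C$, these form a braided monoidal $2$-category \cite[Section 4]{DN}. A braided pseudomonoid in it is a braided monoidal category with a braided functor from $\C$.

The invertible objects form a braided $2$-categorical group $\mathbf{Pic}_{br}(\C)$. Its $\pi_1$ is the group of invertible objects of $\C'$, and its $\pi_2$ is $\K^*$. The Whitehead product of $\N\in\pi_0$ and $a\in\pi_1$ is the scalar $\sigma_{a,-}$ \cite[Section 5]{DN}. A braided monoidal $2$-functor from an abelian group to $\mathbf{Pic}_{br}(\C)$ makes the direct sum of its values a graded braided tensor category extending $\C$ \cite[Section 8]{DN}. Finiteness of the group is needed only for finiteness of the extension, and we will use the group $\Z$.

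Let $L=\int^{X\in\C}X^*\ot X$ be the coend Hopf algebra. The coend $L_\E$ of $\E=\C'$ is a central Hopf subalgebra; see \cite[Section 4]{Sh} for the injectivity. Double braiding with $\C_+$ identifies $\Y(\C)$ with the category of $L$-modules in $\C$. Under this identification $\Y_0$ consists of the modules on which $L_\E$ acts trivially.

The $L$-modules carry a second, right exact, monoidal structure $\odot=\ot_L$. If $B$ is an algebra for $\odot$, then $\C_B$ is a braided module category, with $\sigma$ given by the action of $L$. Braided module functors between such categories correspond to bimodules for $\odot$, and $\C_B\boxtimes_\C\C_{B'}=\C_{B\ot B'}$. This is the description by quantum moment maps in \cite{BBJ}; in \cite{JR} these algebras are called half-braided. The braided module category $\C$ is represented by $X_+\ot X^*_-$ for any $X\neq0$, and its braided module endofunctors form the category $\E$.

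\section{On the minimal extension of slightly degenerate categories}\label{section3}
This section proves a non-vanishing result for Gauss sums and applies it to slightly degenerate categories.

Let $\B$ be a unimodular braided finite tensor category. For $\varphi\in\End(P)$ put
\begin{align*}
\kappa_P=\ev_P\,c^{-1}_{P^*,P}:P\ot P^*\to\one,\qquad \widehat\varphi=(\varphi\ot\id)\coev_P.
\end{align*}
For projective $P$ and simple $X$, define
\begin{align}\label{tau}
\tau(\varphi)=\langle\kappa_P,\widehat\varphi\rangle,\qquad w(X)=\tau(\id_{P_X}).
\end{align}
If $\B$ is ribbon with twist $\theta$, the partial trace property gives $\tau(\varphi)=\mt(\theta_P\varphi)$. In that case $\Y(\B)$ is pivotal. It has a modified trace $\mt^\Y$ and a balancing $\theta$, given by the right partial trace of the self-braiding.

The next lemma is a non-semisimple form of the formula of Ng and Schauenburg \cite{NS} for the first Frobenius-Schur indicator.

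\begin{lemm}\label{indicator}
Let $\B$ be unimodular and ribbon, and let $I:\B\to\Y(\B)$ be left adjoint to the forgetful functor. For simple $X$, we have $\mt^\Y(\theta_{I(P_X)})\neq0$ if and only if $X=\one$.
\end{lemm}
\begin{proof}
Write $\beta$ for half-braidings and $\eta$ for the unit of the adjunction. Let $Q$ be projective. Since $\mt$ is non-degenerate, there is a unique $\pi_Q:I(Q)\to Q$ in $\B$ with $\mt^\Y(\psi)=\mt(\pi_Q\psi\eta_Q)$ for all $\psi\in\End_{\Y(\B)}(I(Q))$. Cyclicity of the two traces makes $\pi_Q$ natural in $Q$. Put
\begin{align*}
\mu_{Q,X}=(\id\ot\pi_Q)\beta_{I(Q),X}(\eta_Q\ot\id):Q\ot X\to X\ot Q.
\end{align*}
Sliding $\pi_Q$ through the half-braiding shows that $\pi_Q\theta_{I(Q)}\eta_Q$ is the right partial trace of $\mu_{Q,Q}$.

For $W\in\Y(\B)$ we have $I(Q\ot W)=I(Q)\ot W$, with unit $\eta_Q\ot\id$. The partial trace property gives $\pi_{Q\ot W}=\pi_Q\ot\id$. Therefore
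\begin{align}\label{mu}
\mu_{Q\ot W,X}=(\mu_{Q,X}\ot\id_W)(\id_Q\ot\beta_{W,X}).
\end{align}
The left side is unchanged if $\beta_{W,-}$ is replaced by $c_{W,-}$. Let $\overline X$ be the smallest quotient of $X$ such that $\mu_{Q,X}$ factors through $Q\ot\overline X$. Then $\beta_{W,\overline X}=c_{W,\overline X}$ for all $W$. So $\overline X_-$ lies in $\Y(\B)'=\Vect$, and $\overline X$ is a multiple of $\one$. It follows that $\mu_{Q,P_X}=0$ for simple $X\neq\one$, which proves the vanishing.

It also follows that $\mu_{Q,P_\one}=\nu_Q(\id\ot a)$, where $a:P_\one\to\one$ is the projection and $\nu_Q:Q\to P_\one\ot Q$ is natural. Extend $\nu$ to all objects by right exactness. By \eqref{mu} we have $\nu_{Q\ot W}=\nu_Q\ot\id$, so $\nu=b\ot\id$ for some $b:\one\to P_\one$. Taking the partial trace gives $\mt^\Y(\theta_{I(P_\one)})=\mt(ba)$, which is non-zero if $b\neq0$.

If $b=0$, then $\mu_{Q,X}=0$ for all projective $X$, and hence for all $X$. The mates of the maps $\beta_{I(Q),X}(\eta_Q\ot\id)$ are the structure maps of the coend $I(Q)=\int^XX^*\ot Q\ot X$, so they are jointly surjective. Thus $\pi_Q=0$ and $\mt^\Y=0$, a contradiction.
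\end{proof}

\begin{prop}\label{gauss}
Let $\B$ be a braided finite tensor category. Assume that $\B'$ is a pointed fusion category whose group $\Gamma$ of simple objects acts freely on $\Irr(\B)$. Then the socle of $P_\one$ belongs to $\Gamma$. If this socle is $\one$, the following hold.
\begin{enumerate}
\item[(1)] $w(X^*)=w(X)$.
\item[(2)] If $a$ is invertible and its double braiding with $P_X$ is a scalar $s$, then $w(X\ot a)=s\,c_{a,a}\,w(X)$.
\item[(3)] If $\chi:\Gr(\B)\to\K$ is a ring homomorphism with $\chi(a)=c_{a,a}$ for all $a\in\Gamma$, then $\sum_{X\in\Irr(\B)}\chi(X)w(X)\neq0$.
\end{enumerate}
\end{prop}
\begin{proof}
Double braiding with $\Gamma$ decomposes $\Y(\B)$ into components indexed by the characters of $\Gamma$. The trivial component is $\Y_0$. Let $\Gamma$ act on pairs of simple objects by $(X,Y)\mapsto(a\ot X,a^{-1}\ot Y)$. The object $(P_X)_+\ot(P_Y)_-$ depends only on the orbit of $(X,Y)$. By \eqref{kunneth}, its space of morphisms to $X'_+\ot Y'_-$ is one-dimensional if $(X',Y')$ lies in that orbit, and zero otherwise. Lemma \ref{center} now shows that the simple objects of $\Y_0$ are the $X_+\ot Y_-$, one for each orbit, with projective covers $(P_X)_+\ot(P_Y)_-$. If $D$ is the socle of $P_\one$, unimodularity of $\Y(\B)$ gives $D_+\ot D_-\cong\one$. So $D\in\Gamma$.

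Assume that $D=\one$. We reduce to the ribbon case by the categorical form of the ribbon extension of \cite{RT}. Define a natural automorphism $\gamma$ by $\ev_Xc_{X,X^*}c_{X^*,X}=\ev_X(\id\ot\gamma_X^{-1})$. The pairs $(X,r)$ with $r\in\End(X)$ and $r^2=\gamma_X$ form a ribbon category $\widehat\B$, with twist $r$ and product
\begin{align*}
(X,r)\ot(Y,r')=(X\ot Y,c_{Y,X}c_{X,Y}(r\ot r')).
\end{align*}
A square root of $\gamma$ in the finite-dimensional commutative algebra $\End(\id_\B)$ identifies $\widehat\B$ with $\B\oplus\B$ as an abelian category. So $\widehat\B$ is finite and unimodular. The simple objects of its M\"{u}ger center are the $(a,\pm1)$ with $a\in\Gamma$, and they act freely. The pairing \eqref{pairing} pulls back along the forgetful functor, so $w(X,r)=w(X)$. We may therefore assume that $\B$ is ribbon.

In a ribbon category $\mt$ is also invariant under left partial traces. The endomorphism $\coev_P\kappa_P$ has right partial trace $\theta_P$ and left partial trace $\theta_P^*=\theta_{P^*}$. Since $P_X^*\cong P_{X^*}$, this gives (1). Part (2) follows from the balancing axiom and $\theta_a\dim(a)=c_{a,a}$. The same computation applies in $\Y(\B)$ to $a\in\Gamma$.

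For (3), note that $I(P_X)=\bigoplus_WP_W^{\oplus[W:X]}$, with $W$ running over $\Irr(\Y(\B))$. By Lemma \ref{indicator},
\begin{align*}
\sum_W\chi(W)\mt^\Y(\theta_{P_W})=\sum_X\chi(X)\mt^\Y(\theta_{I(P_X)})\neq0.
\end{align*}
On the component of a character $\zeta$ of $\Gamma$, replacing $W$ by $W\ot a$ multiplies the summand on the left by $\chi(a)c_{a,a}\zeta(a)=\zeta(a)$. So only $\Y_0$ contributes. Hence, for some $Y$,
\begin{align*}
\sum_X\chi(X)\,\mt^\Y(\theta_{(P_Y)_-}\ot\theta_{(P_X)_+})\neq0.
\end{align*}
The functional $\varphi\mapsto\mt^\Y(\theta_{(P_Y)_-}\ot\varphi_+)$ is a right modified trace on $\B$, so it is a multiple of $\mt$. This proves (3).
\end{proof}

\begin{lemm}\label{invertible}
If $\C$ is slightly degenerate, it has an invertible braided module category $\N$ on which $\sigma_{\Pi,-}=-1$.
\end{lemm}
\begin{proof}
The objects of $\Y(\C)$ with double braiding $-1$ with $\Pi$ form a non-zero braided module category over $\C_+$. Write it as $\C_B$ and choose a maximal two-sided ideal $J\subset B$. The full module subcategory $\N=\C_{B/J}$ inherits $\sigma$. It is exact and indecomposable because $B/J$ is simple.

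Consider the tensor functor $\alpha:X\mapsto X\ot-$ from $\C$ to the category of module endofunctors of $\N$. The module category $\N$ is invertible if $\alpha$ is an equivalence. Source and target have the same Frobenius-Perron dimension, so it suffices to show that $\alpha$ is fully faithful. Equivalently, the object $K$ representing $X\mapsto\Hom(\alpha(X),\id_\N)$ must be $\one$.

Let $\varphi_n:K\ot n\to n$ be the universal morphism, so that $\varphi_{Y\ot n}=(\id\ot\varphi_n)(c_{K,Y}\ot\id)$. Naturality of $\sigma$, equation \eqref{sigma}, and naturality of $\varphi$ give
\begin{align*}
\sigma_{Y,n}\varphi_{Y\ot n}
&=\varphi_{Y\ot n}(\id\ot\sigma_{Y,n})(c_{Y,K}c_{K,Y}\ot\id)\\
&=\sigma_{Y,n}\varphi_{Y\ot n}(c_{Y,K}c_{K,Y}\ot\id).
\end{align*}
Thus $\varphi$ kills the mate $Y^*\ot K\ot Y\to K$ of $c_{K,Y}-c_{Y,K}^{-1}$. By universality this mate is zero, so $K\in\sVec$. The object $\one$ occurs in $K$ once, since $\id_\N$ is simple. A non-zero morphism $\psi:\alpha(\Pi)\to\id_\N$ would be invertible. Its naturality would give $\psi_n(\id\ot\psi_n)=\psi_n\psi_{\Pi\ot n}=-\psi_n(\id\ot\psi_n)$, which is impossible. So $K=\one$.
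\end{proof}

\begin{theo}\label{slightly}
A slightly degenerate braided finite tensor category $\C$ is the trivial component of a $\Z/2$-graded minimal extension.
\end{theo}
\begin{proof}
We first construct a $\Z$-graded extension. The category $\N$ of Lemma \ref{invertible} defines a map $S^2\to B^2\mathbf{Pic}_{br}(\C)$. Its composite with the Hopf map is an element of $\pi_3=\{\one,\Pi\}$. The Whitehead product of the Hopf map with $\id_{S^2}$ vanishes in $\pi_4(S^2)$, whereas that of $\Pi$ with $\N$ is $-1$. So the composite is trivial, as in \cite{JR}, and the map extends to $\mathbb{CP}^2$. The target is a $4$-type, so the map extends to $\mathbb{CP}^\infty=K(\Z,2)$. We obtain a braided tensor category $\bigoplus_{j\in\Z}\C_j$ with $\C_0=\C$ and $\C_1=\N$. The double braiding of $\Pi$ with $\C_j$ is $(-1)^j$.

Next we find an invertible object $g\in\C_2$ centralizing $\C$. For $0\neq m\in\C_2$, the object $m_+\ot m^*_-$ restricts to an object of $\Y(\C)$ that centralizes $\Pi$. By Lemma \ref{center} it receives a non-zero morphism from some $X_+\ot Y_-$. The mate of this morphism is a non-zero map $(m^*\ot X)_+\to(m^*\ot Y^*)_-$ commuting with the half-braidings over $\C$. Its image lies in $\C_{-2}$ and centralizes $\C$. Taking duals, we find a simple $g\in\C_2$ that centralizes $\C$.

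The object $g\ot g^*$ lies in $\sVec$ and contains $\one$ exactly once. Hence the scalar $\kappa_g\coev_g$ is non-zero. It changes sign when $g$ is replaced by $\Pi\ot g$, so $\Pi\ot g\not\cong g$. Therefore $g\ot g^*=\one$.

Double braiding with $g$ is a tensor automorphism of the identity functor that is trivial on $\C$. It is a scalar $s$ on the indecomposable exact module category $\C_1$, and so it is $s^j$ on $\C_j$. Multiply the braiding on $\C_j\times\C_l$ by $\zeta^{jl}$, where $\zeta^4s=1$. Then $g$ centralizes every object, and $c_{g,g}=\pm1$. The centralizer of $\C$ lies in even degrees, so it is generated by $\Pi$ and $g$. If $c_{g,g}=1$, the modules over the commutative algebra $\bigoplus_jg^{\ot j}$ form the required extension $\C_0\oplus\C_1$.

Suppose that $c_{g,g}=-1$. The modules over $\bigoplus_jg^{\ot2j}$ form a $\Z/4$-graded braided finite tensor category $\B=\C_0\oplus\dots\oplus\C_3$. Its M\"{u}ger center is pointed, with $\Gamma=\{\one,g\}$. Since $g$ has degree $2$, the group $\Gamma$ acts freely and $g$ is not the socle of $P_\one$. By Proposition \ref{gauss}, $\B$ is unimodular.

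Embed $\overline{\mathbb Q}$ in $\K$ and put $G_j=\sum_{X\in\Irr(\C_j)}\FPdim(X)w(X)$. Part (2) of the proposition, with $a=\Pi$, gives $G_0=G_2=0$. Part (1) gives $G_1=G_3$. Hence $\sum_j(\sqrt{-1})^jG_j=0$. This contradicts part (3) for $\chi(X)=(\sqrt{-1})^{\deg X}\FPdim(X)$.
\end{proof}

\begin{coro}\label{nonzero}
A slightly degenerate braided finite tensor category $\D$ is unimodular. There is a ring homomorphism $\chi:\Gr(\D)\to\K$ with $\chi(\Pi)=-1$ and $\sum_{X\in\Irr(\D)}\chi(X)w(X)\neq0$.
\end{coro}
\begin{proof}
Apply Proposition \ref{gauss} to the extension $\A$ of Theorem \ref{slightly}. It shows that $\A$ is unimodular, and hence so is $\D$. Since $(1-[\Pi])/2$ is a non-zero idempotent of $\Gr(\A)\ot\K$, some character $\chi$ has $\chi(\Pi)=-1$. By (3) the sum over $\Irr(\A)$ is non-zero. By (2), with $a=\Pi$, the non-trivial component contributes zero.
\end{proof}

\section{Extensions of categories with non-semisimple M\"{u}ger center}\label{section4}
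In this section $\C'=\E=\E_V$, and we fix $0\neq v\in V$. We construct an extension of $\C$ with M\"{u}ger center $\E_{V/\K v}$, first as a braided module category and then as a tensor category.

The coend $L_\E$ is the algebra of functions on the supergroup $\Z/2\ltimes V$. The subgroup $\K v$ defines a Hopf quotient $O=\Lambda(\ep)$, with $\ep$ odd and primitive. Let $\T\subseteq\Y(\C)$ be the tensor subcategory of $L$-modules on which $L_\E$ acts through $O$. Each $W\in\T$ carries a natural odd operator $\ep$, and its double braiding with an object of $\E$ is $1+v\ot\ep$. The objects killed by $\ep$ form $\Y_0$. A bar denotes reduction modulo $\ep$.

Fix a projective generator $P$ of $\C$. Let $B_0=P_+\ot P^*_-$ be the corresponding $\odot$-algebra. It is projective in $\Y_0$ by Lemma \ref{center}. Let $B$ be its projective cover in $\T$, so that $\overline B=B_0$. Our first goal is to lift the multiplication of $B_0$ to $B$.

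\begin{lemm}\label{resolution}
\begin{enumerate}
\item[(1)] Let $R$ be a finite-dimensional local commutative superalgebra over $O$, and put $L_R=R\ot_{L_\E}L$. Projective $L_R$-modules in $\C$ are closed under $\ot_{L_R}$. As $R$-modules they have the form $R\ot Q$ with $Q$ projective. In particular, this applies to the projective objects of $\T$.
\item[(2)] The Hochschild complex $C^n=\uHom_{\Y(\C)}(B_0^{\odot n},B_0)$, $n\geq0$, is an injective resolution of $\one$ in $\E$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) Projective $L_R$-modules are the summands of $L_R\ot Q$ with $Q$ projective. This gives the first claim. Restriction from $L$-modules to $L_\E$-modules is a surjective tensor functor, since $L_\E\ot X\subseteq L\ot X$. Hence $L\ot Q$ is projective over $L_\E$, and $L_R\ot Q$ is projective over $R$. Nakayama's lemma gives the second claim.

(2) The object $B_0$ is injective in $\Y_0$, so each $C^n$ is injective in $\E$. The bar resolution of $B_0$ consists of projective bimodules; for the first term, note that $B_0^{\odot2}$ is a bimodule summand of $B_0^{\odot3}$. The category of $B_0$-bimodules is $\E$. So $\Hom_\E(U,C^\bullet)$ computes $\Ext^\bullet_\E(U,\one)$, and it remains to take $U$ projective.
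\end{proof}

Let $\D$ be the de-equivariantization of $\C$. It is the category of right supermodules over
\begin{align*}
A=\uEnd(P)=\uHom_\C(\one,B_0)=C^0.
\end{align*}
For each $X\in\Irr(\D)$ choose an even idempotent $e_X\in A$ with $e_XA\cong P_X$. Fix $\chi$ as in Corollary \ref{nonzero}.

The pairing \eqref{pairing} of $\D$ gives an even pairing $\uHom(Y,\one)\ot\uHom(\one,Y)\to\K$ for projective $Y\in\C$. It is natural for enriched morphisms. It spans the superspace of all such natural pairings, so the odd operators $d_x$ annihilate it. Thus \eqref{tau} defines an even supertrace $\tau$ on $A$ with
\begin{align}\label{gaussA}
\tau\circ d_x=0\quad(x\in V),\qquad \sum_X\chi(X)\tau(e_X)\neq0.
\end{align}

Put $F_X(x)=e_X(d_xe_X)^2$. This is the curvature of the connection $e_Xd_x$ on $e_XA$. The following lemma uses the Chern character of a projective module, in the form given by Connes \cite{Co}.

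\begin{lemm}\label{chern}
Let $x\in V$, and let $\rho$ be an even supertrace on $A$ with $\rho\circ d_x=0$. Then $\sum_X\chi(X)\rho(F_X(x)^n)=0$ for all $n\geq1$.
\end{lemm}
\begin{proof}
Write $d=d_x$. For an even idempotent $e$ put
\begin{align*}
\mathrm{ch}_\rho(e)=\rho\big(e\exp(t(de)^2)\big)\in\K[[t]].
\end{align*}
This can be computed from the curvature $F$ of any connection on $eA$. Indeed, varying the connection by an odd endomorphism $a$ changes $\rho(F^n)$, to first order, by $n\rho(d(aF^{n-1}))=0$.

Choose a semisimple graded subalgebra $S\subseteq A$ complementary to the radical. Since $S$ is separable, there is an odd $a\in A$ such that $d+[a,-]$ vanishes on $S$. Then $K=da+a^2$ commutes with $S$. So $s\mapsto\rho(s\exp(tK))$ is an even supertrace on $S$. It is the restriction of a $\K[[t]]$-linear combination $\xi_\rho$ of supercharacters of simple $A$-supermodules. Every even idempotent is conjugate to one in $S$, so the connection $d+a$ gives $\mathrm{ch}_\rho(e)=\xi_\rho(e)$ for all $e$.

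Let $\rho'$ be a second supertrace of the same kind. The same construction with $S\ot S$ and $a\ot1+1\ot a$ gives
\begin{align}\label{chmult}
\mathrm{ch}_{\rho\ot\rho'}(e)=(\xi_\rho\ot\xi_{\rho'})(e)
\end{align}
for every even idempotent matrix $e$ over $A\ot A$. Here traces are extended to matrices in the usual way.

By Lemma \ref{center}, $P_+\ot P_-$ is a projective generator of $\Y_0$ with enriched endomorphism algebra $A\ot A$. The left adjoint of the forgetful functor $\Y_0\to\C$ is $\E$-linear and sends $P$ to a summand of some $(P_+\ot P_-)^{\oplus r}$. So it defines a homomorphism $\Delta:A\to\mathrm{Mat}_r(A\ot A)$, possibly non-unital, that commutes with $d$. By adjunction and \eqref{kunneth}, restriction along $\Delta$ computes the tensor product of objects of $\C$, naturally for enriched morphisms. By right exactness it computes the tensor product of $\D$.

Now $\rho*\rho'=(\rho\ot\rho')\circ\Delta$ is again an even supertrace killed by $d$. Put
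\begin{align*}
Z_\rho=\tfrac12\sum_X\chi(X)\,\mathrm{ch}_\rho(e_X)=\tfrac12\sum_X\chi(X)\,\xi_\rho(e_X).
\end{align*}
The supercharacter of a module $Y$ takes the value $[Y:X]-[Y:\Pi\ot X]$ at $e_X$. Substituting it for $\xi_\rho$ in the last expression gives $\chi(Y)$. Hence \eqref{chmult} yields $Z_{\rho*\rho'}=Z_\rho Z_{\rho'}$.

The series $Z_\rho$ thus form a finite-dimensional subspace of $\K[[t]]$ closed under multiplication. Each of them is algebraic over $\K$, and therefore constant.
\end{proof}

By \eqref{kunneth}, $\uEnd_\T(B_0)=A\ot\uEnd(P^*)$. We need a twisted trace on the deformation $B$.

\begin{lemm}\label{twisted}
There are an odd functional $\lambda$ on $\uEnd_\T(B)$ and a non-zero even functional $\tau^-$ on $\uEnd(P^*)$ such that, with $d'$ one of $\pm d_v$,
\begin{align*}
\lambda([\varphi,\psi])=\lambda(\ep\,d'(\varphi)\,\psi),\qquad \lambda(\ep\psi)=(\tau\ot\tau^-)(\overline\psi).
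\end{align*}
\end{lemm}
\begin{proof}
The M\"{u}ger center of $\Y_0$ is $\E$. So its de-equivariantization is unimodular by Corollary \ref{nonzero}, and $\Y_0$ has an enriched pairing as above. A projective $Y\in\T$ is free over $O$, so
\begin{align*}
\uHom(Y,\one)=\uHom(\overline Y,\one),\qquad \uHom(\one,Y)=\uHom(\one,\ep Y)\cong\Pi\ot\uHom(\one,\overline Y).
\end{align*}
This gives an odd pairing for $\T$, natural for enriched morphisms. Put $\lambda(\psi)=\langle\kappa_B,\widehat\psi\rangle$, using the tensor product and braiding of $\Y(\C)$.

Let $\varphi:U\ot B\to B$ with $U\in\E$, and let $\varphi^\vee:B^*\ot U\to B^*$ be its mate. Write $s_1,s_2$ for the inverse braidings on three factors. Left and right composition with $\varphi$ act on $\widehat\psi$ through the two morphisms
\begin{align*}
\varphi\ot\id,\quad(\id\ot\varphi^\vee)s_2s_1:\ U\ot B\ot B^*\to B\ot B^*.
\end{align*}
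Their composites with $\kappa_B$ are $\ev_B(\varphi^\vee\ot\id)$ preceded by $s_1s_2$ and by $(s_2s_1)^2=s_1s_2s_1^2$, respectively. These differ by $s_1^2=1-v\ot\ep$. Naturality of the pairing now gives the first identity.

The element $\widehat{\ep\psi}$ factors through the projective subobject $B\ot B_0^*$ of $B\ot B^*$. The reduction of this subobject is $B_0\ot B_0^*$, and $\kappa_B$ induces $\kappa_{B_0}$ on it. By naturality, $\lambda(\ep\psi)$ is the value at $\overline\psi$ of the functional \eqref{tau} for $\Y_0$.

On objects $Y_+\ot Y'_-$, the pairing of $\Y_0$ is natural in each of $Y,Y'$. By uniqueness and Lemma \ref{center}, it is a non-zero multiple of the product of two copies of the pairing of $\C$. Finally, $\kappa_{B_0}$ is the product of $\kappa_{P_+}$ and $\kappa_{P^*_-}$, since these objects centralize each other. This gives the second identity. The functional $\tau^-$ is a non-zero multiple of \eqref{tau} for $\C^{\mathrm{rev}}$, which is non-zero by Corollary \ref{nonzero}.
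\end{proof}

\begin{prop}\label{algebra}
The object $B$ has a structure of an algebra for $\odot$ that reduces to $B_0$.
\end{prop}
\begin{proof}
Since $B\odot B$ is projective, the multiplication of $B_0$ lifts to a morphism $m:B\odot B\to B$. Its associator is $\ep\alpha$, where $\alpha\in C^3$ is an odd $V$-invariant cocycle. We must show that $\alpha$ is the coboundary of a $V$-invariant cochain. Exactness of $C^\bullet$ allows the following successive choices.
\begin{enumerate}
\item[(i)] Choose an odd $\mu_2\in C^2$ such that the enriched morphism $m'=m+\ep\mu_2$ is associative. Then $\widetilde A=\uHom_\C(\one,B)$ is an associative superalgebra under $m'$. It is free over $O$, with $\widetilde A/\ep\widetilde A=A$.
\item[(ii)] The cochain $d_x\mu_2$ is a cocycle. Choose a primitive $\mu_1\in C^1$, even and linear in $x$, with the sign that makes $\widetilde d=d_x+\ep\mu_1$ a derivation of $\widetilde A$.
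\item[(iii)] The cochain $d_x\mu_1$ is a cocycle. Choose a primitive $\mu_0\in A$, odd and quadratic in $x$, with the sign that makes $\widetilde d^{\,2}=[\ep\mu_0,-]$.
\item[(iv)] The element $d_x\mu_0$ is a cocycle in $C^0$. So it is a scalar $o(x)$, cubic in $x$.
\end{enumerate}
This is the zigzag in the double complex $S^\bullet V^*\ot C^\bullet$. Since $C^\bullet$ is an injective resolution, the zigzag identifies the class of $\alpha$ among invariant cochains with $\pm o\in S^3V^*=\Ext^3_\E(\one,\Pi)$. So we have to prove that $o(x)=0$. Fix $x$ and write $d=d_x$.

Let $l_a,r_a\in\uEnd_\T(B)$ be left and right multiplication by $a\in\widetilde A$ under $m'$. They reduce to the actions of $A$ on the two factors of $B_0$. Choose an even $b\in\widetilde A$ such that $\tau^-$ takes the value $1$ on the transpose of $\overline b$, and put $\widetilde\tau(a)=\lambda(l_ar_b)$. The operator $r_b$ commutes with every $l_a$, so Lemma \ref{twisted} gives
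\begin{align}\label{ttau}
\widetilde\tau(\ep a)=\tau(\overline a),\qquad \widetilde\tau([a,a'])=\tau(d'\overline a\cdot\overline{a'}).
\end{align}
Since $\tau d=0$, the functional $\widetilde\tau\circ\widetilde d$ descends to an even functional $\rho$ on $A$. For $a,a'\in A$, equation \eqref{ttau} and $dd'=-d'd$ give
\begin{align*}
\rho([a,a'])=-\tau\big(d(d'a\cdot a')\big)=0,\qquad \rho(da)=\tau([\mu_0,a])=0.
\end{align*}
Thus Lemma \ref{chern} applies to $\rho$.

Lift $e_X$ to an even idempotent $e\in\widetilde A$, and put $\widetilde F=e(\widetilde de)^2+e(\ep\mu_0)e$. Then $\widetilde F=e\widetilde Fe$, and $\widetilde F$ reduces to $F=F_X(x)$. Expand $e(\widetilde d\widetilde F)e$ using $e(\widetilde de)e=0$ and $\widetilde d^{\,2}e=[\ep\mu_0,e]$. All terms cancel except $e\,\widetilde d(\ep\mu_0)\,e=-o(x)\ep e$. Therefore
\begin{align*}
\widetilde d\widetilde F=-o(x)\ep e+(\widetilde de)\widetilde F+\widetilde F\,\widetilde de
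=-o(x)\ep e+\big[e,\ \widetilde F\,\widetilde de-(\widetilde de)\widetilde F\big].
\end{align*}
Applying $\widetilde\tau$ and using \eqref{ttau}, we obtain
\begin{align}\label{key}
o(x)\,\tau(e_X)=-\rho(F)-\tau\big((de_X\,d'e_X+d'e_X\,de_X)F\big).
\end{align}
Up to sign, the last term is half the derivative of the polynomial $x\mapsto\tau(F_X(x)^2)$ in the direction $v$.

Multiply \eqref{key} by $\chi(X)$ and sum over $X$. The first term on the right gives zero by Lemma \ref{chern} for $\rho$ and $n=1$. The second gives zero by the same lemma for $\tau$ and $n=2$, which holds for every $x$. By \eqref{gaussA}, $o(x)=0$.

We may therefore choose $m$ associative. Since $B_0$ is injective in $\C$, the ring $\Hom_\C(\one,B)$ maps onto $\Hom_\C(\one,B_0)$ with nilpotent kernel. Lift the unit of $B_0$ to an idempotent. Left and right multiplication by it are idempotent endomorphisms of $B$ that reduce to the identity. Hence they equal the identity.
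\end{proof}

Put $\M=\C_B$. This is a braided module category, and its objects killed by $\ep$ form $\C_{B_0}=\C$. Its $n$-th power under $\boxtimes_\C$ is $\M^{\boxtimes n}=\C_{B^{\ot n}}$. The algebra $B^{\ot n}$ is free over its central subalgebra $O_n=\Lambda(\ep_1,\dots,\ep_n)$, and $\ep$ acts as $\ep_1+\dots+\ep_n$. The braiding $\mathrm{br}:\M^{\boxtimes2}\to\M^{\boxtimes2}$ of the $2$-category restricts to the identity of $\C$. It interchanges $\ep_1$ and $\ep_2$, because $\sigma_{\Pi,-}=1$ on $\M$.

Let $W_0=P^{\ot n}_+\ot P^*_-$ be the $(B_0^{\ot n},B_0)$-bimodule representing $\id_\C$. Let $R$ be a quotient superalgebra of $O_n$, with maximal ideal $\mathfrak m$. An \emph{$R$-lift} is a $(B^{\ot n},B)$-bimodule $W$ for $\odot$ that is a free $R$-module, together with an isomorphism $W/\mathfrak mW\cong W_0$. Isomorphisms of lifts must respect this identification.

For $\ell\in V^*\ot R^{\mathrm{odd}}$, let $R_\ell\in\E$ be the free $R$-module of rank one with $d_x1=\ell(x)$. The twist of a lift $W$ by $\ell$ is $R_\ell\ot_RW$.

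\begin{lemm}\label{lifts}
\begin{enumerate}
\item[(1)] Let $J\subseteq\mathfrak m$ be a graded ideal with $\mathfrak mJ=0$. The obstruction to extending an $R/J$-lift to $R$ is a natural class in $S^2V^*\ot J^{\mathrm{even}}$.
\item[(2)] If $R$-lifts exist, twisting makes their isomorphism classes a torsor over $V^*\ot R^{\mathrm{odd}}$. Each has automorphism group $1+\mathfrak m^{\mathrm{even}}$.
\item[(3)] The $O_n$-lifts define exact functors $\M^{\boxtimes n}\to\M$. These functors are closed under substitution and under precomposition with braidings.
\end{enumerate}
\end{lemm}
\begin{proof}
An $R$-free $L_R$-module whose reduction is projective in $\Y_0$ is itself projective. Indeed, its projective cover is $R$-free by Lemma \ref{resolution}(1) and has the same reduction, hence the same length. This applies to every lift and to the algebras $R\ot_{O_n}B^{\ot n}$ and $R\ot_OB$.

Consequently the underlying module of an $R/J$-lift extends uniquely to $R$, and its two action maps extend to morphisms over $R$. Their failure to define a bimodule is a $2$-cocycle in the two-sided bar complex of $W_0$ with coefficients in $J\ot W_0$. Two extensions differ by a $1$-cocycle, and the automorphisms trivial modulo $J$ are the $0$-cocycles. As in Lemma \ref{resolution}(2), this complex computes $\Ext^i_\E(\one,J)$. For $i=0,1,2$ these groups are $J^{\mathrm{even}}$, $V^*\ot J^{\mathrm{odd}}$ and $S^2V^*\ot J^{\mathrm{even}}$. The classes of degree zero are realized by scalars, and those of degree one by twists. This proves (1), and (2) follows by induction on $\dim R$.

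The same comparison of lengths shows that an $O_n$-lift is projective as a left $B^{\ot n}$-module. This property implies exactness of the functor and freeness over $O_n$. It is preserved by the operations in (3).
\end{proof}

\begin{prop}\label{step}
The category $\M$ has a structure of a braided finite tensor category extending that of $\C$. All its simple objects lie in $\C$, and $\C'_\M=\E_V$, $\M'=\E_{V/\K v}$.
\end{prop}
\begin{proof}
We construct a braided pseudomonoid, following the pattern of the obstruction theory in \cite[Section 2]{DN}. Restriction to the $i$-th \emph{face} means setting $\ep_i=0$, that is, restricting the $i$-th variable to the unit $\C$ of the $2$-category.

\emph{The product.} By Lemma \ref{lifts}, there is exactly one class of lifts over $O_2/(\ep_1\ep_2)$ that restricts to $\id_\M$ on both faces. This class is therefore fixed by $\mathrm{br}$. So its obstruction in $S^2V^*\ot\ep_1\ep_2$ is fixed by the interchange of $\ep_1$ and $\ep_2$. The interchange acts by $-1$, so the obstruction is zero. We obtain an $O_2$-lift $\Phi$. It is unique up to isomorphism, since $O_2^{\mathrm{odd}}$ is spanned by $\ep_1,\ep_2$.

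Choose an isomorphism of lifts $c:\Phi\cong\Phi\circ\mathrm{br}$. An $O_1$-lift has no non-trivial automorphisms. Hence the unit isomorphisms on the two faces are unique, and $c$ is compatible with them.

\emph{The associator.} The lifts $\Phi(\Phi\boxtimes\id)$ and $\Phi(\id\boxtimes\Phi)$ differ by a twist $\ell(\ep_1,\ep_2,\ep_3)$ that vanishes on each face. So $\ell=\ell_0\ep_1\ep_2\ep_3$ with $\ell_0\in V^*$. Compare the two routes from $(xy)z$ to $y(zx)$ in the hexagon diagram. Since $c$ is an isomorphism of lifts, we get
\begin{align*}
\ell(\ep_1,\ep_2,\ep_3)+\ell(\ep_2,\ep_3,\ep_1)=\ell(\ep_2,\ep_1,\ep_3).
\end{align*}
This says $3\ell_0=0$, so the two lifts are isomorphic. Their isomorphisms form a torsor over $1+\sum_{i<j}\K\ep_i\ep_j$. Exactly one agrees with the unit isomorphisms on all three faces, and we take it as the associator.

\emph{Coherence.} The defect of either hexagon is an even element of $O_3$ equal to $1$ on each face. So it is $1$. Similarly, the defect of the pentagon is $\omega=1+\omega_0\ep_1\ep_2\ep_3\ep_4$ with $\omega_0\in\K$. Consider the coherence polytope for braiding one object past three. Its faces are hexagons, naturality squares and four pentagons. It gives the Eilenberg-Mac~Lane relation
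\begin{align*}
\omega(\ep_1,\ep_2,\ep_3,\ep_4)\,\omega(\ep_2,\ep_3,\ep_1,\ep_4)
=\omega(\ep_2,\ep_1,\ep_3,\ep_4)\,\omega(\ep_2,\ep_3,\ep_4,\ep_1).
\end{align*}
This says $4\omega_0=0$. Thus $\M$ is a braided monoidal category with biexact product. It contains $\C$ as a braided subcategory, and its double braiding with $\C$ is $\sigma$.

\emph{Rigidity.} Each $x\in\M$ is an extension of $x/\ep x\in\C$ by $\ep x\in\C$. In particular, simple objects lie in $\C$. Rigidity passes to extensions by the following known argument; compare \cite{EP}.

Let $\mathcal H(x,-)$ be right adjoint to $-\ot x$. The functor $\mathcal H(-,y)$ is exact for injective $y$, so the derived functors in $y$ have long exact sequences in $x$. For $x\in\C$, the functor $\mathcal H(x,y)=y\ot x^*$ is exact in $y$. The five lemma then shows that $y\ot\mathcal H(x,\one)\to\mathcal H(x,y)$ is invertible for all $x,y\in\M$. So $\mathcal H(x,\one)$ is dual to $x$.

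\emph{Centralizers.} The double braiding of $\E$ with $\M$ is $1+v\ot\ep$. Hence the centralizer of $\E$ in $\M$ is $\C$, and so $\C'_\M=\E$. Since $B$ is free over $O$, an object of $\E$ centralizes $\M$ exactly when $v$ acts on it by zero.
\end{proof}

\begin{theo}\label{reduction}
If $\C'=\E_V$, then $\C$ is contained in a slightly degenerate braided finite tensor category $\M$ such that $\C'_\M=\C'$ and every simple object of $\M$ lies in $\C$.
\end{theo}
\begin{proof}
Apply Proposition \ref{step} $\dim V$ times. This gives a chain $\C=\M_0\subseteq\dots\subseteq\M_r=\M$ with the same simple objects, such that
\begin{align*}
(\M_i)'_{\M_{i+1}}=\M_i'\supseteq\M_{i+1}',\qquad \M'=\sVec.
\end{align*}
Let $\A$ be a minimal extension of $\M$, given by Theorem \ref{slightly}. We claim that $\A$ is a minimal extension of every $\M_i$. Suppose this holds for $\M_{i+1}$. By \eqref{double}, the centralizer of $\M_{i+1}'$ in $\A$ is $\M_{i+1}$. Since $\M'_{i+1}\subseteq\M_i$, the centralizer $(\M_i)'_\A$ lies in $\M_{i+1}$, so it equals $\M_i'$. Descending induction proves the claim. In particular $\C'_\M=\C'$.
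\end{proof}

\begin{theo}\label{main}
Every braided finite tensor category with anisotropic M\"{u}ger center admits a minimal extension.
\end{theo}
\begin{proof}
The M\"{u}ger center is $\Vect$ or some $\E_V$. In the first case the category is its own minimal extension. In the second, take the category $\A$ from the preceding proof.
\end{proof}

Drinfeld's examples show that the hypothesis of Theorem \ref{main} cannot be omitted. For an arbitrary M\"{u}ger center we obtain the following.

\begin{coro}
Every braided finite tensor category is an equivariantization, by a finite group, of a braided finite tensor category that admits a minimal extension.
\end{coro}
\begin{proof}
Write $\C'=\Rep(G\ltimes V,z)$ and de-equivariantize $\C$ by $\Rep(G/\langle z\rangle)$. The M\"{u}ger center of the result is $\Rep(\langle z\rangle\ltimes V,z)$, which is anisotropic.
\end{proof}

The proof of Lemma \ref{chern} needs the whole exponential series. The last result shows that the restriction on the characteristic is not an artifact of the method.

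\begin{prop}\label{charp}
Let $\K$ be algebraically closed of characteristic $p>2$. There is a braided finite tensor category $\C$ of Frobenius-Perron dimension $4p$, with $\C'=\E_V$ and $\dim V=1$, such that $\C'_\M\neq\C'$ for every non-degenerate or slightly degenerate braided finite tensor category $\M\supseteq\C$.
\end{prop}
\begin{proof}
Let $H_0=\K[v]/(v^{2p})$ be the Hopf superalgebra with $v$ odd and primitive. The element $s=v^2$ is central and primitive, and $s^p=0$. Let $\C$ be the category of $H_0$-supermodules, braided by the super flip and the $R$-matrix $\sum_{i<p}s^i\ot s^i/i!$. A module lies in $\C'$ exactly when $s$ acts on it by zero. So $\C'=\E_V$ with $V=\K v$. This category is anisotropic, because each of its non-trivial tensor subcategories contains $\Pi$.

Suppose that $\C'_\M=\C'$ and $\M'\subseteq\sVec$. The general form of \eqref{double} says that the double centralizer of a subcategory is generated by that subcategory and $\M'$ \cite[Section 4]{Sh}. Hence the centralizer of $\E_V$ in $\M$ is $\C$, and the centralizer $\M_0$ of $\Pi$ is strictly larger.

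The object $U=\Lambda(v)$ is an extension of $\one$ by $\Pi$. Its double braiding with $\M_0$ has the form $1+v\ot\ep$, for an odd natural endomorphism $\ep$ of the identity functor. Then $\ep^2=0$, and the objects killed by $\ep$ form $\C$. So $\one$ and $\Pi$ are the only simple objects of $\M_0$. Thus $\M_0$ is the category of supermodules over a local superalgebra $H$ with residue field $\K$. Here $\ep$ is a non-zero odd supercentral element of $H$, and $H/(\ep)\cong H_0$. Let $J$ be the radical of $H$.

If $\ep\in J^2$, then $H$ is generated by an odd lift of $v$, and $(\ep)=(v^{2p})$. This is impossible for a non-zero odd element $\ep$.

If $\ep\notin J^2$, then $\ep$ acts non-trivially on some extension $Y$ of $\one$ by $\Pi$. So $Y$ does not centralize $U$. Double braiding with $Y$ then defines an odd supercentral element $y\in H_0$ that acts non-trivially on $U$. Thus $y\equiv av$ modulo $v^3$, with $a\neq0$. But then $vy+yv\equiv2av^2$ modulo $v^4$, which is non-zero. This contradicts supercentrality.
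\end{proof}

\end{document}
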